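\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\def\P{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\title{Two quartic threefolds as determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the $\mathfrak{S}_6$-invariant quartic threefolds
$X_{\frac{1}{6}}$ and $X_{\frac{7}{10}}$ are rational, by writing their equations as
determinants of explicit $4\times 4$ matrices of linear forms.
\end{abstract}

\sloppy
\maketitle

\section{Introduction}
\label{section:intro}

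Let $x_0,\ldots,x_5$ be homogeneous coordinates on the complex projective space~$\P^5$, and put
$p_d=x_0^d+\ldots+x_5^d$. We write $\P^4$ for the hyperplane $p_1=0$.
For $t\in\mathbb{C}$, the equation
$$
p_4=t\,p_2^2
$$
defines a quartic threefold $X_t\subset\P^4$, on which the group $\mathfrak{S}_6$ acts by permuting coordinates.

Van der Geer \cite[Theorem~4.1]{Geer} showed that $X_t$ has exactly $30$ singular points
unless~$t$ is one of the numbers $\frac14$, $\frac12$, $\frac16$, $\frac7{10}$.
Beauville \cite{Beauville} proved that all these $30$-nodal quartics are non-rational.
The values $\frac14$ and $\frac12$ give the Igusa quartic and the Burkhardt quartic, whose rationality is classical.
The other two values were settled by Cheltsov and Shramov.

\begin{theorem}[{\cite{CS}}]
\label{theorem:main}
For $t=\frac{1}{6}$ and for $t=\frac{7}{10}$, the threefold $X_t$ is rational.
\end{theorem}

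The proof in \cite{CS} follows constructions of Todd \cite{To33,To35}.
It maps $\P^3$ to $X_t$ by the quartic surfaces through six or ten lines, and controls these linear systems
by representation theory and a study of invariant curves of small degree.
Karzhemanov \cite{Karzhemanov} approached $X_{\frac16}$ through the equivariant minimal model program.
Later Cheltsov, Kuznetsov and Shramov \cite{CKS} found a uniform proof.
They construct small resolutions of the Coble fourfold, derive from them a conic bundle structure on $X_t$
with discriminant curve in the Wiman--Edge pencil, and show that for the special values of $t$
this conic bundle is birationally trivial.

The purpose of this note is to deduce Theorem~\ref{theorem:main} from linear algebra.
In suitable coordinates $y_0,y_1,y_2,u,v$ on $\P^4$, we show that $X_{\frac{7}{10}}$ and $X_{\frac16}$
are defined by the determinants of the $4\times 4$ matrices
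\begin{equation}
\label{equation:matrices}
M_{\frac{7}{10}}=\begin{pmatrix}
Y_0 & Y_1+\theta v\\[2pt]
Y_2-\theta u & \frac25Y_0
\end{pmatrix},
\qquad
M_{\frac{1}{6}}=\begin{pmatrix}
-v & Y_1\\[2pt]
Y_2+u & Y_2+\frac13u
\end{pmatrix}.
\end{equation}
Here $\theta^2=-\frac35$, $\omega=e^{\frac{2\pi i}{3}}$, scalars stand for scalar $2\times2$ matrices, and
\begin{equation}
\label{equation:Y}
Y_r=\begin{pmatrix}
iy_0 & \omega^ry_1+i\omega^{2r}y_2\\
-\omega^ry_1+i\omega^{2r}y_2 & -iy_0
\end{pmatrix}.
\end{equation}
The blocks multiply like quaternions, so each determinant takes a few lines to compute by hand.
Sending a point of $X_t$ to the kernel of $M_t$ at this point then gives a birational map to $\P^3$.
The proof uses none of the results quoted above.

\begin{remark}
\label{remark:credit}
The use of determinantal equations to prove rationality is an old idea.
Todd \cite{To36} showed that the Burkhardt quartic is determinantal, and it is well known that
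a general determinantal quartic threefold is rational (see \cite{Pettersen} and \cite{LLV}).
Lemma~\ref{lemma:kernel} below is this standard argument, with hypotheses that can be checked for a special quartic.
In the introduction to \cite{CS}, Cheltsov and Shramov observe, referring to \cite{Pettersen}, that their birational maps
make $X_{\frac{7}{10}}$ and $X_{\frac16}$ determinantal, and they ask for explicit equations.
The matrices~\eqref{equation:matrices} answer this question. To our knowledge they are new.
\end{remark}

The note is organized as follows.
Section~\ref{section:determinants} contains two general facts about determinants.
In Section~\ref{section:coordinates} we bound the singular locus of $X_t$ and introduce the coordinates.
We treat $X_{\frac{7}{10}}$ in Section~\ref{section:7-10}, and $X_{\frac16}$ in Section~\ref{section:1-6}, which ends with two remarks.

For a $2\times 2$ matrix $A$, we denote by $\bar{A}=\tr(A)-A$ its adjugate, so that $A\bar{A}=\det A$.
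A singular point of a hypersurface $f=0$ is a point where all partial derivatives of~$f$ vanish.

\section{Determinantal quartics}
\label{section:determinants}

We begin with the rationality criterion.

\begin{lemma}
\label{lemma:kernel}
Let $M$ be a $4\times4$ matrix of linear forms on $\P^4$ whose entries have no common zero.
Suppose that the equation $\det M=0$ defines a quartic threefold $X$ with finitely many singular points.
Then $X$ is irreducible and rational.
\end{lemma}

\begin{proof}
If $\det M$ were a product of two non-constant forms, then $X$ would be singular along their common zero locus,
which has dimension at least two. So $X$ is reduced and irreducible.

The partial derivatives of $\det M$ are linear combinations of the $3\times3$ minors of $M$.
Hence $M(P)$ has rank exactly three at every smooth point $P\in X$, and we get a morphism
$$
\kappa\colon X\setminus\Sing(X)\to\P^3,\qquad P\mapsto\ker M(P).
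$$
Locally it is given by a non-zero column of the adjugate of $M$.

For every $P\in\Sing(X)$, the kernel of $M(P)$ is a proper subspace of $\mathbb{C}^4$, because $M(P)\ne0$.
Take a point $\xi\in\P^3$ outside these finitely many subspaces, and put
$$
\Lambda_\xi=\big\{P\in\P^4\ \big|\ M(P)\,\xi=0\big\}.
$$
This set is defined by four linear equations in $\P^4$, so it is a non-empty linear subspace.
It is contained in $X$, and it misses $\Sing(X)$ by the choice of $\xi$.
Therefore $\kappa^{-1}(\xi)=\Lambda_\xi$, and in particular $\kappa$ is dominant.
As $\dim X=3$, a general fiber of $\kappa$ is finite. Being a linear subspace, it is a single point.
Thus $\kappa$ is birational.
\end{proof}

The next formula is the classical expansion of Study's determinant of a quaternionic $2\times2$ matrix (cf.~\cite{Aslaksen}).

\begin{lemma}
\label{lemma:Study}
For any $2\times2$ matrices $A$, $B$, $C$ and $D$, one has
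$$
\det\begin{pmatrix}A&B\\C&D\end{pmatrix}=\det A\det D+\det B\det C-\tr\big(\bar{A}B\bar{D}C\big).
$$
\end{lemma}

\begin{proof}
Both sides are polynomials in the entries, so we may assume that $A$ is invertible.
The left hand side then equals $\det A\cdot\det(D-E)$, where $E=CA^{-1}B$.
Now use the identity $\det(D-E)=\det D+\det E-\tr(\bar{D}E)$ for $2\times 2$ matrices, together with $A^{-1}\det A=\bar{A}$.
\end{proof}

\section{Invariant quartics and quaternions}
\label{section:coordinates}

The following is a small part of \cite[Theorem~4.1]{Geer}. We include a proof for completeness.

\begin{lemma}
\label{lemma:finite}
If $t\ne\frac14$, then $X_t$ has finitely many singular points.
\end{lemma}

\begin{proof}
At a singular point, the gradient of $p_4-tp_2^2$ is proportional to the gradient of~$p_1$.
So all six coordinates of this point are roots of a single polynomial $z^3-tp_2z-\lambda$.
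Write this polynomial as $(z-a)(z-b)(z-c)$. Up to order, the coordinates are $a$, $b$ and~$c$,
repeated $n_1$, $n_2$ and $n_3$ times, where $n_j\geqslant 0$ and $n_1+n_2+n_3=6$. We have
$$
a+b+c=n_1a+n_2b+n_3c=0.
$$
If $(n_1,n_2,n_3)\ne(2,2,2)$, these two equations determine $[a:b:c]$.
If $(n_1,n_2,n_3)=(2,2,2)$, then $a+b+c=0$ gives $p_4=\frac14p_2^2$.
Since $t\neq\frac14$, this forces $a^2+b^2+c^2=0$, which leaves two possibilities for $[a:b:c]$.
\end{proof}

Define homogeneous coordinates $y_0,y_1,y_2,u,v$ on $\P^4$ by
$$
x_k=m_k+y_k,\qquad x_{k+3}=m_k-y_k,\qquad m_k=\frac{\omega^ku+\omega^{2k}v}{3}\qquad (k=0,1,2).
$$
For $r\in\mathbb{Z}/3\mathbb{Z}$, put
$$
q_r=y_0^2+\omega^ry_1^2+\omega^{2r}y_2^2.
$$

\begin{lemma}
\label{lemma:equation}
The quartic $X_t$ is given by the equation $F_t=0$, where
$$
F_t=q_1q_2+u^2q_2+v^2q_1+\Big(\frac12-3t\Big)q_0^2+(2-4t)\,uvq_0+\frac{1-4t}{3}\,u^2v^2.
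$$
\end{lemma}

\begin{proof}
Summing over $k=0,1,2$ and using $1+\omega+\omega^2=0$, we find
\begin{align*}
\sum m_k^2&=\tfrac23uv, & \sum m_k^2y_k^2&=\tfrac19\big(u^2q_2+v^2q_1+2uvq_0\big),\\
\sum m_k^4&=\tfrac29u^2v^2, & \sum y_k^4&=\tfrac13\big(q_0^2+2q_1q_2\big).
\end{align*}
Since $p_2=2\sum(m_k^2+y_k^2)$ and $p_4=2\sum(m_k^4+6m_k^2y_k^2+y_k^4)$, this gives
\begin{align*}
\tfrac34p_4&=q_1q_2+u^2q_2+v^2q_1+\tfrac12q_0^2+2uvq_0+\tfrac13u^2v^2,\\
\tfrac34p_2^2&=3q_0^2+4uvq_0+\tfrac43u^2v^2.
\end{align*}
Hence $F_t=\frac34(p_4-tp_2^2)$.
\end{proof}

The matrices~\eqref{equation:Y} can be written as $Y_r=y_0e_0+\omega^ry_1e_1+\omega^{2r}y_2e_2$, where
$$
e_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
e_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&i\\i&0\end{pmatrix}
$$
are the usual quaternion units. They are traceless, they anticommute, and $e_k^2=-1$. Therefore
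\begin{equation}
\label{equation:Clifford}
\tr Y_r=0,\qquad \bar{Y}_r=-Y_r,\qquad Y_rY_s+Y_sY_r=-2q_{r+s}.
\end{equation}
It follows that, for any scalar $\lambda$,
\begin{equation}
\label{equation:rules}
Y_r^2=-q_{2r},\qquad \det(Y_r+\lambda)=q_{2r}+\lambda^2,\qquad \tr(Y_rY_s)=-2q_{r+s}.
\end{equation}

\section{Rationality of the quartic threefold $X_{\frac{7}{10}}$}
\label{section:7-10}

Lemma~\ref{lemma:equation} gives
$$
F_{\frac{7}{10}}=q_1q_2+u^2q_2+v^2q_1-\tfrac85q_0^2-\tfrac45uvq_0-\tfrac35u^2v^2.
$$

\begin{lemma}
\label{lemma:7-10}
One has $\det M_{\frac{7}{10}}=-\frac35F_{\frac{7}{10}}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:Study} with $A=Y_0$, $B=Y_1+\theta v$, $C=Y_2-\theta u$ and $D=\frac25Y_0$.
By~\eqref{equation:Clifford} and~\eqref{equation:rules}, we have
$Y_0Y_1Y_0=(-2q_1-Y_1Y_0)Y_0=q_0Y_1-2q_1Y_0$, so that
$$
\bar{A}B\bar{D}=\tfrac25\,Y_0(Y_1+\theta v)Y_0=\tfrac25\big(q_0Y_1-2q_1Y_0-\theta vq_0\big).
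$$
Multiplying by $C$ and taking the trace, we get
$$
\tr\big(\bar{A}B\bar{D}C\big)=\tfrac25\big(-2q_0^2+4q_1q_2+2\theta^2uvq_0\big).
$$
Since $\theta^2=-\frac35$, we conclude that
\begin{align*}
\det M_{\frac{7}{10}}
&=\tfrac{4}{25}q_0^2+\big(q_2-\tfrac35v^2\big)\big(q_1-\tfrac35u^2\big)+\tfrac45q_0^2-\tfrac85q_1q_2+\tfrac{12}{25}uvq_0\\
&=-\tfrac35\big(q_1q_2+u^2q_2+v^2q_1\big)+\tfrac{24}{25}q_0^2+\tfrac{12}{25}uvq_0+\tfrac{9}{25}u^2v^2
=-\tfrac35F_{\frac{7}{10}}.\qedhere
\end{align*}
\end{proof}

If $M_{\frac{7}{10}}$ vanishes, then $Y_0=0$, so $y_0=y_1=y_2=0$, and the off-diagonal blocks give $u=v=0$.
Thus the entries of $M_{\frac{7}{10}}$ have no common zero in $\P^4$.
Combining Lemmas~\ref{lemma:kernel}, \ref{lemma:finite} and~\ref{lemma:7-10}, we obtain

\begin{corollary}
\label{corollary:7-10}
The quartic $X_{\frac{7}{10}}$ is birational to $\P^3$.
\end{corollary}

\section{Rationality of the quartic threefold $X_{\frac{1}{6}}$}
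\label{section:1-6}

This time Lemma~\ref{lemma:equation} gives
$$
F_{\frac16}=q_1q_2+u^2q_2+v^2q_1+\tfrac43uvq_0+\tfrac19u^2v^2.
$$

\begin{lemma}
\label{lemma:1-6}
One has $\det M_{\frac16}=F_{\frac16}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:Study} with $A=-v$, $B=Y_1$, $C=Y_2+u$ and $D=Y_2+\frac13u$.
By~\eqref{equation:Clifford} and~\eqref{equation:rules}, we have
$$
\bar{D}C=\big(\tfrac13u-Y_2\big)(u+Y_2)=\tfrac13u^2+q_1-\tfrac23uY_2.
$$
Since $\bar{A}B=-vY_1$, we get $\tr(\bar{A}B\bar{D}C)=\frac23uv\tr(Y_1Y_2)=-\frac43uvq_0$. Hence
$$
\det M_{\frac16}=v^2\big(q_1+\tfrac19u^2\big)+q_2\big(q_1+u^2\big)+\tfrac43uvq_0=F_{\frac16}.\qedhere
$$
\end{proof}

If $M_{\frac16}$ vanishes, then its upper blocks give $v=y_0=y_1=y_2=0$, and its lower blocks give $u=0$.
So Lemmas~\ref{lemma:kernel}, \ref{lemma:finite} and~\ref{lemma:1-6} imply

\begin{corollary}
\label{corollary:1-6}
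The quartic $X_{\frac16}$ is birational to $\P^3$.
\end{corollary}

Corollaries~\ref{corollary:7-10} and~\ref{corollary:1-6} together prove Theorem~\ref{theorem:main}.

\begin{remark}
The proof gives explicit parametrizations of both quartics. For $\xi\in\mathbb{C}^4$, write
$$
M_t\,\xi=N_t(\xi)\,(y_0,y_1,y_2,u,v)^{\mathsf T},
$$
where $N_t(\xi)$ is a $4\times5$ matrix of linear forms in $\xi$.
For general $\xi$ the subspace $\Lambda_\xi$ from the proof of Lemma~\ref{lemma:kernel} is a point, so $N_t(\xi)$ has rank four.
By Cramer's rule, the five maximal minors of $N_t(\xi)$, taken with alternating signs, define a birational map $\P^3\dashrightarrow X_t$.
\end{remark}

\begin{remark}
The birational maps of \cite{CS} have the additional property of being equivariant for $\mathfrak{A}_6$ and $\mathfrak{S}_5$.
This is not part of Theorem~\ref{theorem:main}, and we do not reprove it.
The shape of~\eqref{equation:matrices} is suggested by a smaller group $\mathfrak{A}_4\subset\mathfrak{S}_6$,
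generated by the sign changes of two of the $y_k$ and by the cyclic shift of the index $k$.
The sign changes act on the matrices $Y_r$ by simultaneous conjugation.
Up to such a conjugation, the shift fixes~$Y_0$, multiplies $u$ and $Y_2$ by $\omega$, and multiplies $v$ and $Y_1$ by $\omega^2$.
Each block in~\eqref{equation:matrices} is a combination of terms of the same weight.
\end{remark}

\end{document}
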